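\documentclass[final,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,algorithm,algorithmic}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mesh}{\mathbb{T}}
\newcommand{\faces}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exactness of Local Fourier Analysis for V-cycles]{Local Fourier Analysis is asymptotically exact for multigrid V-cycles on general domains}
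\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Local Fourier Analysis (LFA) gives the exact limiting convergence factor of the Galerkin multigrid V-cycle as the number of levels tends to infinity, provided the cycle is preceded by relaxation in thin strips along the boundaries of the coarsest cells. The result holds for reaction-diffusion equations on Lipschitz domains, with unstructured and curved coarsest meshes, piecewise Lipschitz coefficients, continuous or interior penalty discontinuous elements of any degree, and block-Jacobi, Gauss-Seidel or Schwarz smoothers. Earlier proofs were for two levels, or for rectangular domains with constant coefficients. We also show that no energy-reducing treatment of the strips can beat the prediction, and that for symmetric cycles the $k$-grid Fourier analysis converges to the V-cycle factor with error $O(k^{-2})$. Relaxation and penalty parameters optimized by LFA are therefore asymptotically optimal for the boundary value problem itself. An example shows that the strip relaxation cannot be omitted.

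\smallskip
\noindent\textbf{Keywords.} Multigrid, V-cycle, Local Fourier Analysis, Discontinuous Galerkin, Reaction-diffusion, Boundary relaxation
\end{abstract}

\section{Introduction}

The convergence theory of multigrid methods gives bounds that are independent of the mesh size, but usually too coarse to choose a smoother or a parameter. In practice these choices are made with Local Fourier Analysis (LFA), introduced by Brandt \cite{Brandt77}. One freezes the coefficients at a point, removes the boundary, keeps two or three grids, and computes with small Fourier symbols \cite{WJ,WO}. The resulting number is then used for a different method: a cycle with many levels, on a bounded domain, with variable coefficients.

Discontinuous Galerkin (DG) methods are a good example. Following Hemker, Hoffmann and van Raalte \cite{Hemker}, Gander and Lucero Lorca \cite{GL} used LFA to obtain optimal relaxation and penalty parameters for two-level solvers of the symmetric interior penalty (SIPG) method. Their theorems concern a uniform periodic mesh in 1D, while their experiments use Dirichlet conditions and irregular meshes. In this paper we ask when such a prediction is the true convergence factor.

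Previous answers are of three kinds. On rectangular domains with constant coefficients, LFA is exact for periodic conditions and, by reflection, for Dirichlet and Neumann conditions with compatible components; see Rodrigo, Gaspar and Zikatanov \cite{RGZ}. On general domains with uniform grids, Brandt \cite{Brandt94} proved that a two-level cycle for a constant coefficient elliptic system attains the predicted factor in the $L^2$ norm, if relaxation near the boundary is added; see also Stevenson \cite{Stevenson}. Brandt asserts the same for every cycle, but refers the case of more levels to a sequel, and we know of no proof for a V-cycle whose depth grows with the mesh. Finally, two-level quantities give upper bounds for the V-cycle factor \cite{McCormick,NN}, but do not determine it. The difficulty is that every level contributes to this factor, and that the coarse levels never see the boundary as far away or the coefficients as constant.

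Our main results establish Brandt's assertion for symmetric Galerkin V-cycles and their variants with unequal pre- and postsmoothing. Let $E$ be the error operator of the cycle, $\wh E_x$ its counterpart on the infinite grid with coefficients frozen at $x$, and $Z_w$ the error operator of $w$ Gauss-Seidel sweeps in strips that are $w$ cells wide on each level. First, we prove in the energy norm that
\[
 \|EZ_w\|\le \sup_x\|\wh E_x\|+Cw^{-\sigma},
\]
with $C$ and $\sigma>0$ independent of the number of levels (Theorem \ref{thm:upper}). Second, we prove the matching lower bound, so that the convergence factor tends to the LFA value (Theorem \ref{thm:exact}). This also justifies the practice of applying LFA to each cell of a semi-structured mesh and taking the worst value \cite{GGL}. Third, for symmetric cycles we show that the analysis with $k+1$ grids computes $\|\wh E_x\|$ up to $O(k^{-2})$ (Theorem \ref{thm:kgrid}). No elliptic regularity is used, and one smoothing step is enough.

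The idea of relaxing near the boundary is Brandt's. To handle all levels at once, we write the cycle as a block Gauss-Seidel method on the multilevel generating system, as Griebel \cite{Griebel} did. Classical estimates \cite{Xu,Oswald,Bramble} show that the resulting matrix is local in position and in scale, and that its nonzero spectrum is bounded away from zero. We can then use three tools from spectral theory: the weights of Combes and Thomas \cite{CT}, the IMS localization formula \cite{Simon}, and limit operators \cite{RRS}. What we need from these tools is proved below.

\section{Model problem}

We consider
\begin{equation}
 -\nabla\cdot(K\nabla u)+\frac1\eps u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
on a bounded Lipschitz domain $\Omega\subset\R^d$, $d\le3$. The domain is covered by a conforming mesh of \emph{macro cells} $M=\Phi_M([0,1]^d)$. Each $\Phi_M$ is a $C^2$ diffeomorphism, and the parametrizations of a common edge or face agree up to a symmetry of the cube. The \emph{skeleton} $\Sigma\supset\partial\Omega$ is the union of the boundaries of the macro cells. The matrix $K$ is symmetric, uniformly positive definite, and Lipschitz on each macro cell. It may jump across $\Sigma$.

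\subsection{Discretization}

Let $h=2^{-L}$ with $L$ large, and $h_\ell=2^\ell h$. The mesh $\mesh_\ell$, $0\le\ell\le L$, is the image of the uniform grids of size $h_\ell$ in the reference cubes, so level $0$ is the finest. Fix $p\ge1$ and $s\ge0$. The space $V_\ell$ consists of the mapped $\mathbb{Q}_p$ functions on $\mesh_\ell$. They are discontinuous for $\ell<s$, and they are continuous and vanish on $\partial\Omega$ for $\ell\ge s$. Thus $V\coloneqq V_0\supset V_1\supset\dots\supset V_L$. The choice $s=0$ gives conforming elements. For $s>0$ we have a DG method whose coarser levels are continuous, in the spirit of \cite{Fehn}.

With $\faces$ the faces of $\mesh_0$, the SIPG form \cite{Arnold} is
\begin{multline}\label{eq:a}
 a(u,v)\coloneqq\int_{\mesh_0}K\nabla u\cdot\nabla v+\frac1\eps\int_\Omega uv\\
 +\int_\faces\Big(\jump u\av{n\cdot K\nabla v}+\av{n\cdot K\nabla u}\jump v+\frac\delta h\jump u\jump v\Big).
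\end{multline}
Here $\jump u=u^+-u^-$, the normal $n$ points to the $+$ side, and $\av\cdot$ is the average. On $\partial\Omega$ the exterior value in the jump is zero and $\av\cdot$ is the interior value. The penalty $\delta$ is positive and bounded. On the faces inside a macro cell that are normal to a given reference direction, it equals a fixed Lipschitz function up to $O(h)$. We treat two regimes:
\begin{itemize}
\item[(D)] $1/\eps\in[0,\infty)$ is fixed;
\item[(R)] $\eps=\gamma h^2$ with $\gamma\in(0,\infty)$ fixed, the singularly perturbed scaling of \cite{GL}.
\end{itemize}

\subsection{The frozen problem}

Let $x=\Phi_M(\xi)\in\Omega\setminus\Sigma$. We pull \eqref{eq:a} back by $\Phi_M$, and replace its coefficients by their values at $\xi$. For the penalty we use the Lipschitz functions above, and in regime (D) we drop the reaction term. This gives a form $\wh a_x$ on the infinite grid $h\Z^d$. Let $\wh V$ be the completion, in this energy, of the compactly supported functions of level $0$. Let $\wh V_\ell$ be the closure of those of level $\ell$, which live on $h_\ell\Z^d$, for any $\ell\ge0$. After dilation by $1/h$, the frozen problem does not depend on $L$. We assume stability of the discretization:
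\begin{itemize}
\item[(A1)] $a(v,v)\ge c\big(\|\nabla v\|^2_{L^2(\mesh_0)}+h^{-1}\|\jump v\|^2_{L^2(\faces)}+\eps^{-1}\|v\|_{L^2}^2\big)$ on $V$. The same holds for $\wh a_x$, without the last term in regime (D).
\end{itemize}
This is true if $s=0$ or if $\delta$ is large enough. Constants $c,C>0$ may depend on the fixed data of the problem and of the solver, but not on $L$, on $x$, or on the parameters $w,\lambda$ introduced below. For functions, and operators on functions, $\|\cdot\|$, orthogonality and the adjoint $*$ refer to $a$ or $\wh a_x$. We write $|\cdot|$ and $\ip\cdot\cdot$ for the $\ell^2$ norm and product, and also $\|\cdot\|$ for the $\ell^2$ norm of a matrix.

\section{Solver}

We use the nodal basis functions $\phi_i$ of all levels. The function $\phi_i$ has level $\ell_i$, mesh size $h_i\coloneqq h_{\ell_i}$ and node $x_i$, and we scale it by $h_i^{1-d/2}$. On each level we then have $|y|\simeq h_\ell^{-1}\|\sum_iy_i\phi_i\|_{L^2}$. Let $A_\ell$ be the Galerkin matrix of $a$ on $V_\ell$, and $P_\ell$ the orthogonal projection onto $V_\ell$.

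A \emph{patch} is a set of indices of one level $\ell$ whose nodes have diameter at most $Ch_\ell$. A smoothing step uses a family of patches with bounded overlap, and maps a residual $g$ to a correction $Rg$ in one of two ways:
\begin{itemize}
\item[(J)] $R=\alpha\sum_\pi A_\pi^{-1}$ with $\alpha>0$, where $A_\pi$ is the submatrix of $A_\ell$ on the patch $\pi$;
\item[(G)] $R=(\alpha^{-1}D+A^{<})^{-1}$ with $0<\alpha<2$, where the patches form an ordered partition, and $D$ and $A^<$ are the block diagonal and strictly lower block triangular parts of $A_\ell$.
\end{itemize}
A smoother $R_\ell$ is a fixed, possibly empty, sequence of such steps. This includes \emph{cell} and \emph{point} block-Jacobi, vertex patch Schwarz, polynomial smoothers with real roots, and colored or lexicographic Gauss-Seidel.

LFA requires a regular rule in the interior. Let $\cI_M$ be the set of \emph{interior} indices of $M$, those with $x_i\in M$ and $\dist(x_i,\Sigma)\ge C_1h_i$. We identify $i\in\cI_M$ with the index of $\phi_i\circ\Phi_M$ on the infinite grid. For each step and each $M$, we assume that the patches containing an interior index, and their order, are those of a family on the infinite grid that is invariant under translations by $2h_\ell\Z^d$. The sequence of steps, these families up to dilation, and the parameters $\alpha$ are independent of $L$, and are the same on all levels $\ell\ge s$. The families on the infinite grid define the frozen smoothers. Near $\Sigma$ the patches are arbitrary. We take $C_1>\operatorname{diam}\Omega$ so large that all functions in a patch containing $i\in\cI_M$ are supported in the interior of $M$. In particular, level $L$ has no interior index.

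The error operator of $R_\ell$ on $V$ is $S_\ell u=u-\sum_{\ell_i=\ell}(R_\ell g)_i\phi_i$, where $g_i=a(u,\phi_i)$. For postsmoothing we use the transpose of a second smoother $R'_\ell$, and primes denote the corresponding operators. The V-cycle of depth $k$ has the error operator
\begin{equation}\label{eq:E}
 E_k\coloneqq(F'_k)^*(I-P_k)F_k,\qquad F_k\coloneqq S_{k-1}\cdots S_1S_0 .
\end{equation}
It is \emph{symmetric} if $R'_\ell=R_\ell$. The two-level method of \cite{GL} has $k=1$, $s=2$ and $R'_0=0$. We consider either a fixed depth $k$ or, in regime (D), the \emph{full V-cycle} $k=L$. In both cases we write $E$ for $E_k$. For the full V-cycle only, we assume that the smoothers reduce the energy:
\begin{itemize}
\item[(A2)] $R+R^\intercal-R^\intercal A_\ell R\ge cR^\intercal R$ for $R=R_\ell,R'_\ell$, and likewise for the frozen smoothers.
\end{itemize}
This is the usual condition. For a step (G), the left side is $(2/\alpha-1)R^\intercal DR$. For a step (J) with $\lambda_{\max}(RA_\ell)\le2-c$, it is at least $cR$. The condition passes to sequences of such steps, because their energy reductions add up.

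Let $\cI$ be the set of indices of the levels $0,\dots,L$ in regime (D), and of the levels $0,\dots,k$ in regime (R). For an integer $w\ge1$, the strips are
\[
 \cI_w\coloneqq\{i\in\cI:\dist(x_i,\Sigma)\le wh_i\},\qquad W\coloneqq\operatorname{span}\{\phi_i:i\in\cI_w\}.
\]
Let $G$ be the error operator of one pointwise Gauss-Seidel sweep over $\cI_w$, taken level by level, and set $Z_w\coloneqq(G^*G)^w$. Algorithm \ref{alg} has the error operator $E^nZ_w$.

\begin{algorithm}
\caption{V-cycles with strip relaxation.}\label{alg}
\begin{algorithmic}[1]
\STATE perform $w$ symmetric Gauss-Seidel sweeps over the functions $\phi_i$, $i\in\cI_w$,
\STATE perform $n$ unmodified cycles \eqref{eq:E}.
\end{algorithmic}
\end{algorithm}

The set $\cI_w$ has $O(wh^{1-d})$ elements for $d\ge2$, and $O(wL)$ for $d=1$. The first step needs one residual, restricted to all levels, and one final prolongation. In between, the sweeps work only in the strips, as in local multigrid \cite{BaiBrandt}. For $w\simeq h^{-1/3}$ they cost $o(\dim V)$ operations. The relative overhead of the first step is thus $O(1/n)+o(1)$.

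\section{Local Fourier Analysis (LFA)}

Let $\wh E_{x,k}$ be the operator \eqref{eq:E} for the frozen problem. It commutes with translations by $2^kh\Z^d$. The discrete Fourier transform turns it into multiplication by a matrix $\wh E_{x,k}(\omega)$ of fixed size, and for every polynomial $q$,
\[
 \|q(\wh E_{x,k})\|=\operatorname*{ess\,sup}_\omega\big\|\wh A_x(\omega)^{1/2}q(\wh E_{x,k}(\omega))\wh A_x(\omega)^{-1/2}\big\|,
\]
where $\wh A_x(\omega)$ is the symbol of the stiffness matrix. This is the usual analysis with $k+1$ grids \cite{WJ}. For a fixed depth we set $\wh E_x\coloneqq\wh E_{x,k}$. For the full V-cycle, $\wh E_x$ is the strong limit of $\wh E_{x,k}$ as $k\to\infty$, which exists by Lemma \ref{lem:cycle}. The \emph{LFA prediction} for $q(E)$ is
\[
 \varrho(q)\coloneqq\sup_{x\in\Omega\setminus\Sigma}\|q(\wh E_x)\|.
\]

\subsection{LFA tools}

We first show that the comparison of two operators survives the operations from which a cycle is built. Let $H$ be an $\ell^2$ space, $H'$ a Hilbert space, $J:H\to H'$ a contraction, $\theta$ a diagonal matrix on $H$ with entries in $(0,1]$, and $\lambda,\Lambda\ge0$. These objects may depend on parameters, and all bounds are meant uniformly in them. A pair $(X,X')$ of bounded operators on $H$ and $H'$ is \emph{compatible} if there are $\sigma_0,C>0$ such that, for $0<\sigma\le\sigma_0$ and $v\in H$,
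\begin{gather}
 \theta^\sigma X=X_\sigma\theta^\sigma\quad\text{for some $X_\sigma$ with }\|X_\sigma-X\|\le C\sigma,\label{eq:i}\\
 |(JX-X'J)v|\le C\big(\lambda|v|+\Lambda|\theta^\sigma v|\big).\label{eq:ii}
\end{gather}
Note that \eqref{eq:i} implies $|\theta^\sigma Xv|\le C|\theta^\sigma v|$. We apply the following operations to both members of a pair:
\begin{itemize}
\item[(O1)] linear combinations and products;
\item[(O2)] inversion, when both inverses are uniformly bounded;
\item[(O3)] real powers $X^\beta$, with the convention $0^\beta=0$, when both operators are symmetric with spectrum in $\{0\}\cup[c,C]$.
\end{itemize}
In (O3), $X^0$ is the projection onto the range and $X^{-1}$ is the pseudoinverse.

\begin{lemma}\label{lem:closure}
The operations (O1)--(O3) preserve compatibility, and (O1) does not decrease $\sigma_0$. They also preserve the following property of a bounded sequence $X_L$ on spaces $H_L$, a fixed operator $X'$, and contractions $J_L:H'\to H_L$:
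\begin{equation}\label{eq:iii}
 (X_LJ_L-J_LX')v\to0\quad\text{for every }v\in H'.
\end{equation}
\end{lemma}
\begin{proof}
Linear combinations are clear. For products, take $(XY)_\sigma=X_\sigma Y_\sigma$ and use
\[
 JXY-X'Y'J=(JX-X'J)Y+X'(JY-Y'J).
\]
For inverses, decrease $\sigma_0$ until $C\sigma_0\|X^{-1}\|\le\frac12$. Then $X_\sigma$ is invertible, $\theta^\sigma X^{-1}=X_\sigma^{-1}\theta^\sigma$, and $\|X_\sigma^{-1}-X^{-1}\|\le C\sigma$. Moreover,
\[
 JX^{-1}-(X')^{-1}J=-(X')^{-1}(JX-X'J)X^{-1}.
\]
For (O3), write $X^\beta=\frac1{2\pi i}\oint z^\beta(z-X)^{-1}dz$ on a fixed contour around $[c,C]$ in the right half plane. The resolvents are compatible, uniformly on the contour, and we integrate. The analogous identities for $X_LJ_L-J_LX'$, and dominated convergence on the contour, prove the last claim.
\end{proof}

\subsection{Analysis of the SIPG operator and the smoothers}

Let $H\coloneqq\ell^2(\cI)$, and define
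\[
 Ty\coloneqq\sum_{i\in\cI}y_i\phi_i,\qquad (T^*u)_i=a(u,\phi_i),\qquad \cA\coloneqq T^*T=\big(a(\phi_j,\phi_i)\big)_{i,j}.
\]
The frozen versions act on $\wh H$, the $\ell^2$ space over the infinite grids of all levels $\ell\ge0$ in regime (D), and of the levels $0,\dots,k$ in regime (R). We write $X^{\ell\ell'}$ for the level blocks of a matrix, and $\one_{\ge m}$ for the coordinate projection onto the levels $\ge m$. We also set $h_{ij}\coloneqq\max(h_i,h_j)$ and $\Delta_{ij}\coloneqq|\ell_i-\ell_j|$.

Let $C_0$ be a large constant. For $t\coloneqq h_i/h_j\le1$ we define
\[
 \kappa_{ij}=\kappa_{ji}\coloneqq\begin{cases}
 0&\text{if }|x_i-x_j|>C_0h_j,\\
 t^{d/2}&\text{otherwise, if $x_i$ is within $C_0h_i$ of a face of $\mesh_{\ell_j}$},\\
 t^{d/2+1}&\text{in the remaining case},
 \end{cases}
\]
and we define $\wh\kappa$ in the same way on the infinite grids. Consider the block of two levels with mesh ratio $t$. The sums over the coarser index are at most $Ct^{d/2}$. The sums over the finer index are at most $C(t^{1-d}t^{d/2}+t^{-d}t^{d/2+1})=Ct^{1-d/2}$. The Schur test gives
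\begin{equation}\label{eq:schur}
 \|\kappa^{\ell\ell'}\|\le C2^{-|\ell-\ell'|/2},\qquad\text{and hence}\qquad \big\|(2^{\Delta_{ij}/4}\kappa_{ij})_{i,j}\big\|\le C .
\end{equation}
The same holds for $\wh\kappa$.

We call the following matrices $X$, their transposes, and their frozen versions $\wh X_x$ \emph{elementary}:
\begin{itemize}
\item[(a)] $\cA$ or the identity, with some level blocks replaced by zero;
\item[(b)] block diagonal matrices that contain, on some levels, the matrix $R$ of a step (J) or $R^{-1}$ of a step (G), and zero or the identity on the other levels;
\item[(c)] the matrix with the single block $A_L^{-1}$ on level $L$, with frozen version zero.
\end{itemize}
The choice of blocks in $\wh X_x$ is independent of $L$. The choice in $X$ is the same, except possibly on level $L$.

\begin{lemma}\label{lem:entries}
Elementary matrices satisfy $|X_{ij}|\le C\kappa_{ij}$ and $|(\wh X_x)_{ij}|\le C\wh\kappa_{ij}$. If $x$ is in the interior of $M$ and $i,j\in\cI_M$, then
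\begin{equation}\label{eq:freeze}
 |X_{ij}-(\wh X_x)_{ij}|\le C\big(|x-x_i|+h_{ij}\big)\wh\kappa_{ij}.
\end{equation}
The matrices $R$ of the steps (G) are uniformly bounded.
\end{lemma}
\begin{proof}
We begin with $\cA$. Let $t=h_i/h_j\le1$, and assume that the supports of $\phi_i$ and $\phi_j$ touch. If $\ell_j<s$, or in regime (R), then $t\ge c$ and scaling gives $|a(\phi_j,\phi_i)|\le C$. Otherwise $\phi_j$ has no jumps, and $|\nabla\phi_j|\le Ch_j^{-d/2}$. The volume and face terms are then bounded by $Ch_i^{d/2}h_j^{-d/2}=Ct^{d/2}$. If in addition $x_i$ is farther than $C_0h_i$ from the faces of $\mesh_{\ell_j}$, then $K\nabla\phi_j$ is Lipschitz near the support of $\phi_i$. Integration by parts cancels the face terms, and
\[
 |a(\phi_j,\phi_i)|=\Big|\int\big(-\nabla\cdot(K\nabla\phi_j)+\eps^{-1}\phi_j\big)\phi_i\Big|\le Ch_j^{-1-d/2}h_i^{1+d/2}=Ct^{d/2+1}.
\]
The same estimates hold for $\wh a_x$.

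Now let both supports lie in the interior of $M$. In reference coordinates, $a-\wh a_x$ is a form of the same type. On the supports, its coefficients are smaller than those of $a$ by a factor $C(|x-x_i|+h_j)$, with two exceptions. These are the derivative of the diffusion coefficient, which appears in the integration by parts, and the reaction term in regime (D). They contribute at most $Ch_jt^{d/2+1}$. This proves \eqref{eq:freeze} for $\cA$, and so for (a) and for $\alpha^{-1}D+A^<$.

By (A1) and the broken Friedrichs inequality, a function $v$ whose support has diameter at most $Ch_\ell$ satisfies $\|v\|\ge ch_\ell^{-1}\|v\|_{L^2}$. Thus all patch matrices, their frozen versions, and $A_L$ have bounded size and bounded inverses. The identity $X^{-1}-Y^{-1}=X^{-1}(Y-X)Y^{-1}$ gives \eqref{eq:freeze} for the steps (J). For (c) the estimate \eqref{eq:freeze} is trivial, since level $L$ has no interior index. Finally, the symmetric part of $\alpha^{-1}D+A^<$ is $\frac12((2/\alpha-1)D+A_\ell)\ge cI$, so its inverse is bounded.
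\end{proof}

In particular $T$ is bounded, by \eqref{eq:schur}.

\subsection{Analysis of the coarse operators}

\begin{lemma}\label{lem:stable}
For every level $m$, each $v\in V_m$ can be written as $v=Ty$ with $y=\one_{\ge m}y$ and $|y|\le C\|v\|$. Consequently $\cA_m\coloneqq\one_{\ge m}\cA\one_{\ge m}$ has its spectrum in $\{0\}\cup[c,C]$, and
\begin{equation}\label{eq:P}
 P_m=T\cA_m^{-1}T^*,\qquad \|P_mu\|\simeq|\one_{\ge m}T^*u|.
\end{equation}
The constants do not depend on $m$, and the same holds for the frozen problem.
\end{lemma}
\begin{proof}
In regime (R) we use level $m$ alone, since $h_m^{-2}\|v\|_{L^2}^2\le C\|v\|^2$. Consider regime (D). If $m\ge s$, let $v_c\coloneqq v$. Otherwise, average the nodal values of $v$ on $\mesh_0$ and set those on $\partial\Omega$ to zero. This gives $v_c\in H^1_0(\Omega)$ with
\[
 h^{-1}\|v-v_c\|_{L^2}+\|\nabla v_c\|_{L^2}\le C\|v\|,
\]
by (A1) and the standard scaling argument \cite{KP}.

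Let $\cK(t)\coloneqq\inf_{g\in H^2_0}(\|v_c-g\|_{L^2}+t\|g\|_{H^2})$. On a Lipschitz domain, $H^1_0$ is the real interpolation space $(L^2,H^2_0)_{1/2,2}$ \cite{Bramble}, and hence
\[
 \sum_\ell h_\ell^{-2}\cK(h_\ell^2)^2\le C\|\nabla v_c\|_{L^2}^2.
\]
Let $Q_\ell$ be the $L^2$ projection onto $V_\ell$, $\ell\ge s$, and $Q_{L+1}\coloneqq0$. Nodal interpolation of $g$ shows that $\|v_c-Q_\ell v_c\|_{L^2}\le C\cK(h_\ell^2)$. With $m'\coloneqq\max(m,s)$, we write
\[
 v=(v-Q_{m'}v_c)+\sum_{\ell\ge m'}(Q_\ell-Q_{\ell+1})v_c .
\]
We assign the first term to level $m$ and the others to level $\ell$. The estimates above, and the Friedrichs inequality on level $L$, give $|y|\le C\|v\|$.

On $\R^d$ we take $v$ compactly supported and use $\|D^2g\|_{L^2}$ in $\cK$. The bound for $\cK$ then follows from Plancherel's theorem and $\sum_\ell h_\ell^{-2}\min(1,h_\ell^4|\omega|^4)\le C|\omega|^2$. The series converges in energy, because $\|\nabla Q_\ell v_c\|_{L^2}\le Ch_\ell^{-1}\|v_c\|_{L^2}\to0$. The claim extends to $\wh V_m$ by density.

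Thus $T\one_{\ge m}$ is bounded, maps onto $V_m$, and has a bounded right inverse. This implies the remaining statements.
\end{proof}

\subsection{Analysis of the iteration operator}

An \emph{expression} is a matrix obtained from elementary matrices by a fixed finite sequence of operations (O1)--(O3). Its frozen version is obtained by the same sequence. The transpose of an expression is an expression.

\begin{lemma}\label{lem:cycle}
For the full V-cycle, $\wh F_{x,k}$ and $\wh E_{x,k}$ have strong limits $\wh F_x$ and $\wh E_x=(\wh F'_x)^*\wh F_x$. In all cases, for every polynomial $q$ there is an expression $\cX$ with
\begin{equation}\label{eq:rep}
 q(E)=q(1)I+T\cX T^*,\qquad q(\wh E_x)=q(1)I+\wh T\wh\cX_x\wh T^*.
\end{equation}
It is obtained by (O1) from expressions that do not depend on $q$.
\end{lemma}
\begin{proof}
Let $\cR$ be block diagonal, with the blocks $R_\ell$ for $\ell<k$ and zero otherwise. For the full V-cycle we add the block $R_L\coloneqq A_L^{-1}$, which satisfies (A2), and the frozen $\cR$ has smoothers on all levels. Two successive steps $R^{(1)},R^{(2)}$ combine to $R^{(1)}+R^{(2)}-R^{(2)}A_\ell R^{(1)}$, so $\cR$ is an expression by Lemma \ref{lem:entries}.

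Let $\cL$ consist of the blocks $\cA^{\ell\ell'}$ with $\ell'<\ell$. The downward sweep maps $u$ to $u-Ty$, where $r=T^*u$ and
\begin{equation}\label{eq:sweep}
 y_\ell=R_\ell\Big(r_\ell-\sum_{\ell'<\ell}\cA^{\ell\ell'}y_{\ell'}\Big),\qquad\text{that is,}\qquad(I+\cR\cL)y=\cR r .
\end{equation}
We claim that $(I+\cR\cL)^{-1}$ is uniformly bounded. For fixed $k$ this holds because $(\cR\cL)^k=0$. For the full V-cycle, take any $r\in H$, not necessarily in the range of $T^*$, and define $y$ by the recursion \eqref{eq:sweep}. By (A2),
\[
 2\ip{r_\ell}{y_\ell}-2\sum_{\ell'<\ell}\ip{\cA^{\ell\ell'}y_{\ell'}}{y_\ell}-\ip{A_\ell y_\ell}{y_\ell}\ge c|y_\ell|^2 .
\]
Summing over $\ell\le m$, the truncation $y'$ of $y$ to these levels satisfies
\[
 c|y'|^2\le2\ip r{y'}-\ip{\cA y'}{y'}\le2|r|\,|y'|.
\]
So $\cB:r\mapsto y$ is bounded. The triangular matrix $I+\cR\cL$ is injective, and $I-\cB\cL$ is a bounded right inverse. This proves the claim, also on the infinite grids. Hence $\cB=(I+\cR\cL)^{-1}\cR$ is an expression, and the sweep is $I-T\cB T^*$.

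On the infinite grids the truncations of $y$ converge, so $\wh F_{x,k}\to\wh F_x\coloneqq I-\wh T\wh\cB_x\wh T^*$ strongly. The difference $\wh F_x-\wh F_{x,k}$ has its range in $\wh V_k$, and therefore
\begin{equation}\label{eq:Ek}
 \wh E_{x,k}=(\wh F'_x)^*(I-\wh P_k)\wh F_x .
\end{equation}
By \eqref{eq:P}, $\wh P_k\to0$ strongly, which gives the limit $\wh E_x$.

For the full V-cycle, $E$ is the product of a downward sweep and the adjoint of another, since the sweeps include $I-P_L$. For fixed $k$ there is in addition the factor $I-T\cA_k^{-1}T^*$. Now \eqref{eq:rep} follows from $(T\cX T^*)(T\mathcal YT^*)=T(\cX\cA\mathcal Y)T^*$.
\end{proof}

By Lemma \ref{lem:stable}, $U\coloneqq\cA^{-1/2}T^*$ is an isometry from $V$ into $H$, with $UT=\cA^{1/2}$ and $UU^*=\cA^0$. For an operator $X=c_0I+T\cX T^*$ we obtain
\begin{equation}\label{eq:tilde}
 \widetilde X\coloneqq UXU^*=c_0\cA^0+\cA^{1/2}\cX\cA^{1/2},\qquad UX=\widetilde XU,\qquad\|\widetilde X\|=\|X\|.
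\end{equation}
The same holds for the frozen problem. If $\cX$ is an expression, then so is $\widetilde X$.

\subsection{Freezing the coefficients}

We now compare an expression with all its frozen versions at once. We use the weight
\[
 \theta_i\coloneqq\frac{h_i}{h_i+\dist(x_i,\Sigma)}\ge ch_i .
\]
Let $\chi$ be a compactly supported Lipschitz function with $\sum_{z\in\Z^d}\chi(\cdot-z)^2=1$. For $0<\lambda\le1$, put $\chi_z(\xi)\coloneqq\chi(\xi/\lambda-z)$. For each $M$, and each $z$ for which it is possible, choose $\xi\in(0,1)^d$ with $\chi_z(\xi)\ne0$, and set $x_{M,z}\coloneqq\Phi_M(\xi)$. Let $H'\coloneqq\bigoplus_{M,z}\wh H$ and $X'\coloneqq\bigoplus_{M,z}\wh X_{x_{M,z}}$. With $\xi_i\coloneqq\Phi_M^{-1}(x_i)$, define $J:H\to H'$ by
\[
 (Jv)_{M,z,i}\coloneqq\begin{cases}\chi_z(\xi_i)v_i&\text{if }i\in\cI_M,\\0&\text{otherwise.}\end{cases}
\]
Then $|Jv|^2=\sum_M\sum_{i\in\cI_M}v_i^2$. Since $\theta_i\ge c$ for the remaining indices, we have for $0<\sigma\le1$
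\begin{equation}\label{eq:J}
 |Jv|\le|v|\le|Jv|+C|\theta^\sigma v| .
\end{equation}

\begin{lemma}\label{lem:compat}
For every expression $X$, the pair $(X,X')$ is compatible, with $\Lambda=1/\lambda$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:closure} we may assume that $X$ is elementary. Let $\sigma\le1/8$. If $\kappa_{ij}\ne0$, then $|x_i-x_j|\le C_0h_{ij}$, so $\theta_i/\theta_j$ and its inverse are at most $C2^{\Delta_{ij}}$. Hence $|(\theta_i/\theta_j)^\sigma-1|\le C\sigma2^{\Delta_{ij}/4}$, and \eqref{eq:schur} gives \eqref{eq:i}.

For \eqref{eq:ii}, fix $M$ and write $\wh X_z$ for $\wh X_{x_{M,z}}$. The entry of $JX-X'J$ in row $(M,z,i)$ and column $j$ is
\[
 e_{z,ij}=1_{i\in\cI_M}\,\chi_z(\xi_i)X_{ij}-1_{j\in\cI_M}\,(\wh X_z)_{ij}\chi_z(\xi_j).
\]
We estimate $e_{ij}\coloneqq(\sum_ze_{z,ij}^2)^{1/2}$ in two cases.

If both indices are in $\cI_M$, then
\[
 e_{z,ij}=\chi_z(\xi_i)\big(X_{ij}-(\wh X_z)_{ij}\big)+\big(\chi_z(\xi_i)-\chi_z(\xi_j)\big)(\wh X_z)_{ij}.
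\]
We have $|x_{M,z}-x_i|\le C\lambda$ whenever $\chi_z(\xi_i)\neq0$, and $\sum_z(\chi_z(\xi_i)-\chi_z(\xi_j))^2\le C|\xi_i-\xi_j|^2/\lambda^2$. Lemma \ref{lem:entries} thus gives $e_{ij}\le C(\lambda+h_{ij}/\lambda)\wh\kappa_{ij}$. Moreover, $h_{ij}\le h_{ij}^\sigma\le C2^{\Delta_{ij}/4}\theta_j^\sigma$.

If exactly one index is in $\cI_M$, then $e_{ij}$ is bounded by $C\kappa_{ij}$ or by $C\wh\kappa_{ij}$. When it is nonzero, the two nodes are within $Ch_{ij}$ of each other. One of them is in $M$, and the other is outside $M$ or within $Ch_{ij}$ of its boundary. Hence $\dist(x_j,\Sigma)\le Ch_{ij}$, and $1\le C2^{\Delta_{ij}/4}\theta_j^\sigma$.

In both cases, $e_{ij}\le C(\lambda+\theta_j^\sigma/\lambda)2^{\Delta_{ij}/4}(\kappa_{ij}+\wh\kappa_{ij})$, where undefined entries are zero. Minkowski's inequality in $z$, the bound \eqref{eq:schur}, and summation over the finitely many $M$ give \eqref{eq:ii}.
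\end{proof}

\section{Study of the convergence factors}

\subsection{Validity of the prediction}

The first theorem bounds the true method by the prediction. The choice $q(t)=t^n$ corresponds to Algorithm \ref{alg}, and other choices to polynomial acceleration.

\begin{theorem}[LFA bounds the convergence factor]\label{thm:upper}
Let $E$ be a cycle of fixed depth in regime (D) or (R), or the full V-cycle in regime (D). Assume (A1), and (A2) for the full V-cycle. There is $\sigma>0$ such that, for every polynomial $q$ and all $w\ge1$,
\[
 \|q(E)Z_w\|\le\varrho(q)+C_qw^{-\sigma},
\]
with $C_q$ independent of $L$ and $w$. The same holds with $I-P_W$ in place of $Z_w$, where $P_W$ is the orthogonal projection onto $W$. In particular, the unmodified operator $q(E)$ has at most $\#\cI_w$ singular values above this bound.
\end{theorem}
\begin{proof}
We first show that the sweeps make the residual small in the strips. Let $\one_w$ be the coordinate projection onto $\cI_w$. One sweep applied to $u$ computes corrections $y_i$, $i\in\cI_w$, with
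\[
 (T^*u)_i=\sum_{j\preceq i}\cA_{ij}y_j,\qquad \|u\|^2-\|Gu\|^2=\sum_i\cA_{ii}y_i^2\ge c|y|^2,
\]
where $\preceq$ is the order of the sweep. By Lemma \ref{lem:entries} and \eqref{eq:schur},
\[
 |\one_wT^*u|^2\le C|y|^2\le Ca\big((I-G^*G)u,u\big).
\]
Now let $u=Z_wu_0$ with $\|u_0\|=1$. We have $0\le G^*G\le I$, and $t^{2w}(1-t)\le1/(2w)$ on $[0,1]$. Hence $\|u\|\le1$ and $|\one_wT^*u|\le Cw^{-1/2}$. Both bounds also hold for $u=(I-P_W)u_0$, where $\one_wT^*u=0$.

Let $X=q(E)$, and let $\widetilde X$ be as in \eqref{eq:tilde}. By Lemmas \ref{lem:closure}, \ref{lem:cycle} and \ref{lem:compat}, there is $\tau\in(0,\frac12]$, independent of $q$, such that $\widetilde X$ and $\cA^{-1/2}$ satisfy \eqref{eq:i} and \eqref{eq:ii} with exponent $\tau$. Outside $\cI_w$ we have $\theta_i\le1/w$. Therefore $v\coloneqq Uu=\cA^{-1/2}T^*u$ satisfies $|v|\le1$ and
\[
 |\theta^\tau v|\le C|\theta^\tau T^*u|\le C\big(|\one_wT^*u|+w^{-\tau}|T^*u|\big)\le Cw^{-\tau}.
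\]
By \eqref{eq:tilde} for the frozen problems, the direct sum $\widetilde X'$ has norm at most $\varrho(q)$. Using \eqref{eq:J}, \eqref{eq:i} and \eqref{eq:ii}, we get
\begin{align*}
 \|Xu\|=|\widetilde Xv|&\le|J\widetilde Xv|+C|\theta^\tau\widetilde Xv|\\
 &\le|\widetilde X'Jv|+C_q\big(\lambda+\lambda^{-1}|\theta^\tau v|\big)\le\varrho(q)+C_q\big(\lambda+\lambda^{-1}w^{-\tau}\big).
\end{align*}
We choose $\lambda=w^{-\tau/2}$ and $\sigma=\tau/2$. The last claim follows from the min-max principle, since $\dim W\le\#\cI_w$.
\end{proof}

The second theorem shows that the prediction cannot be improved by any work in the strips. It also applies to the unmodified cycle, for which $Y_L=I$.

\begin{theorem}[Exactness of LFA]\label{thm:exact}
Under the assumptions of Theorem \ref{thm:upper}, let $w=w_L\ge1$ satisfy $wh\to0$ as $L\to\infty$. Let $Y_L$ be any linear operators on $V$ with $\|Y_L\|\le1$ and $Y_Lu=u$ for $u\perp W$. Then
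\begin{equation}\label{eq:lower}
 \liminf_{L\to\infty}\|q(E)Y_L\|\ge\varrho(q).
\end{equation}
If in addition $w\to\infty$, then
\[
 \lim_{L\to\infty}\|q(E)Z_w\|=\sup_x\|q(\wh E_x)\|,
\]
and for a symmetric cycle the spectral radii satisfy
\[
 \lim_{L\to\infty}\rho(EZ_w)=\sup_x\rho(\wh E_x).
\]
\end{theorem}
\begin{proof}
Fix $x=\Phi_M(\xi)\notin\Sigma$. In this proof, constants may depend on $x$. Let $m\coloneqq\lfloor L/2\rfloor$, and let $\zeta$ be a point of $2^mh\Z^d$ nearest to $\xi$. Let $B_L$ be the set of indices of the infinite grids with level below $m$ and node within distance $2^mh$ of the origin. Since $2^mh\to0$, translation by $\zeta$ maps $B_L$ into $\cI_M$ for large $L$. Let $J_L:\wh H\to H$ translate the entries in $B_L$ and discard the others. After dilation by $1/h$, the sets $B_L$ exhaust all indices, so $J_L^*J_L\to I$ strongly.

We claim that every expression satisfies \eqref{eq:iii} with $X'=\wh X_x$. By Lemma \ref{lem:closure} and uniform boundedness, it suffices to consider an elementary matrix and a unit vector $v=e_j$. On the levels below $m$, the matrices $\wh X_x$ and $\wh\kappa$ are invariant under translation by $\zeta$. By \eqref{eq:freeze}, the entries of $(XJ_L-J_L\wh X_x)e_j$ in the image of $B_L$ are thus bounded by $C2^mh\,\wh\kappa_{ij}$. The other nonzero entries come from $X$ alone. They lie on levels at least $m-C$, by the definition of $\kappa$, so their norm is $O(2^{-m/2})$ by \eqref{eq:schur}. This proves the claim.

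Take a finitely supported $y\in\wh H$, and set $\wh u\coloneqq\wh Ty$ and $u_L\coloneqq TJ_Ly$. By \eqref{eq:rep}, $q(E)u_L=T(q(1)+\cX\cA)J_Ly$. Since $\|Tz\|^2=\ip{\cA z}z$, the claim gives
\begin{equation}\label{eq:conv}
 \|u_L\|\to\|\wh u\|,\qquad\|q(E)u_L\|\to\|q(\wh E_x)\wh u\| .
\end{equation}

Next we show that $\|P_Wu_L\|\to0$. The support of $u_L$ has diameter $O(h)$ and tends to $x$. Let $B$ be the ball around $x$ of radius $\frac12\dist(x,\Sigma)$. If $i\in\cI_w$ and the support of $\phi_i$ meets $B$, then $h_i\ge c/w$. In regime (R) there is no such index for large $L$, and $P_Wu_L=0$. In regime (D), choose a level $\ell$ with $h_\ell\simeq c'/w$, where $c'$ is small. Since $wh\to0$, we have $\ell\ge s$ for large $L$. Every $\phi\in W$ agrees on $B$ with a function in $V_\ell$. The inverse inequality on the cells of $\mesh_\ell$ then bounds $\phi$ and $\nabla\phi$ near the support of $u_L$ by $Cw^{d/2}\|\phi\|$. Consequently
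\[
 |a(u_L,\phi)|\le C_y(wh)^{d/2}\|\phi\|\qquad\text{for all }\phi\in W,
\]
and $\|P_Wu_L\|\to0$.

It follows that $\|Y_Lu_L-u_L\|\le2\|P_Wu_L\|\to0$. The operators $q(E)$ are uniformly bounded, and the functions $\wh u$ are dense in $\wh V$. So \eqref{eq:conv} gives $\liminf\|q(E)Y_L\|\ge\|q(\wh E_x)\|$, which is \eqref{eq:lower}. The operator $Z_w$ is an admissible $Y_L$, and Theorem \ref{thm:upper} gives the limit of the norms.

For a symmetric cycle, $E=X^*X$ and $\wh E_x=\wh X_x^*\wh X_x$, where $X$ is the same cycle without postsmoothing. The operator $Z_w^{1/2}$ is also an admissible $Y_L$, and
\[
 \|XZ_w^{1/2}\|^2=\rho(EZ_w)\le\|EZ_w\|.
\]
We apply \eqref{eq:lower} on the left and Theorem \ref{thm:upper} on the right. Both sides give the value $\sup_x\|\wh E_x\|=\sup_x\rho(\wh E_x)$.
\end{proof}

\subsection{Computing the V-cycle factor}

For the full V-cycle, $\wh E_x$ has infinitely many levels and no symbol of finite size. The next theorem reduces its spectral radius to the standard computation.

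\begin{theorem}[Convergence of the $k$-grid analysis]\label{thm:kgrid}
Consider the symmetric full V-cycle in regime (D), with (A1) and (A2). The numbers $\rho(\wh E_{x,k})$ are nondecreasing in $k$, and, uniformly in $x$,
\[
 0\le\rho(\wh E_x)-\rho(\wh E_{x,k})\le Ck^{-2}.
\]
\end{theorem}
\begin{proof}
We work only with the frozen problem, and omit hats and the index $x$. By \eqref{eq:Ek}, $\rho(E_k)=\|(I-P_k)F\|^2$. This is nondecreasing in $k$ and at most $\|F\|^2=\rho(E)$.

For the rate we apply Lemma \ref{lem:closure} with $H'=H$, $X'=X$, $\theta_i=2^{-\ell_i}$, $\lambda=0$ and $\Lambda=1$. We let $J$ move the coefficients of level $\ell+1$ to level $\ell$ by dilation, for $\ell\ge s$, and discard those of the levels $\le s$. The elementary matrices from which $F$ and $U$ are built satisfy \eqref{eq:i} by \eqref{eq:schur}. They also satisfy $X^{\ell+1,\ell'+1}=X^{\ell\ell'}$ for $\ell,\ell'\ge s$, by the scaling of the basis. So the blocks of $JX-XJ$ vanish unless $\min(\ell,\ell')\le s$, and \eqref{eq:schur} gives \eqref{eq:ii}.

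Thus $\cG\coloneqq UF^*FU^*$, $\mathcal Y\coloneqq T^*FU^*=\cA^{1/2}UFU^*$ and their transposes are compatible with themselves. From \eqref{eq:i} for these matrices and their transposes, we obtain $\sigma>0$ with
\begin{equation}\label{eq:decay}
 \|\cG^{\ell\ell'}\|+\|\mathcal Y^{\ell\ell'}\|\le C2^{-\sigma|\ell-\ell'|}.
\end{equation}

We first localize in scale. Let $n>s$, and let $\psi$ be Lipschitz, supported in $(-1,1)$, with $\sum_{z\in\Z}\psi(\cdot-z)^2=1$. Let $\psi_z$ multiply level $\ell$ by $\psi_z(\ell)\coloneqq\psi(\ell/n-z)$. Then
\[
 \sum_z\ip{\cG\psi_zv}{\psi_zv}=\ip{\cG v}v-\frac12\sum_{\ell,\ell'}\sum_z\big(\psi_z(\ell)-\psi_z(\ell')\big)^2\ip{\cG^{\ell\ell'}v_{\ell'}}{v_\ell}.
\]
By \eqref{eq:decay}, the last term is at most $Cn^{-2}|v|^2$ in modulus. Also $\sum_z|\psi_zv|^2=|v|^2$, and $\cG$ is positive semidefinite with norm $\rho(E)$. Hence there is a unit vector $v$, supported on at most $2n$ consecutive levels, with $\ip{\cG v}v\ge\rho(E)-Cn^{-2}$.

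We now move $v$ to the fine levels. If its finest level is $m>n$, then $|Jv|=1$ and $J^*Jv=v$, so \eqref{eq:ii} gives
\[
 |\ip{\cG Jv}{Jv}-\ip{\cG v}v|\le C2^{-\sigma m}.
\]
We apply $J$ until the finest level is $n$, at a total loss of $C2^{-\sigma n}$. So we may assume that $v$ is supported on levels below $3n$.

Let $u\coloneqq U^*v$. Then $\|u\|\le1$ and $\|Fu\|^2=\ip{\cG v}v$. By \eqref{eq:P} and \eqref{eq:decay}, $\|P_{4n}Fu\|\le C|\one_{\ge4n}\mathcal Yv|\le C2^{-\sigma n}$. Therefore
\[
 \rho(E_{4n})\ge\|Fu\|^2-\|P_{4n}Fu\|^2\ge\rho(E)-Cn^{-2},
\]
and monotonicity gives the result for all $k$.
\end{proof}

\section{Application to two-level methods for SIPG}

\subsection{Optimal parameters}

Take $k=1$, one smoothing step (J) and no postsmoothing, as in \cite{GL}. Then $\wh E_x=(I-\wh P_1)\wh S_0$ with $\wh S_0$ self-adjoint. Its nonzero spectrum is that of the self-adjoint operator $(I-\wh P_1)\wh S_0(I-\wh P_1)$, so
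\[
 \rho(\wh E_x)^n\le\|\wh E_x^n\|\le C\rho(\wh E_x)^{n-1}.
\]
If $w\to\infty$ and $wh\to0$, Theorem \ref{thm:exact} gives the asymptotic factor per cycle of Algorithm \ref{alg}:
\begin{equation}\label{eq:twolevel}
 \lim_{n\to\infty}\lim_{L\to\infty}\|E^nZ_w\|^{1/n}=\sup_x\rho(\wh E_x).
\end{equation}
This holds in both regimes, for every $\alpha>0$ and every penalty satisfying (A1). The parameters that minimize the worst LFA factor therefore minimize the true limiting factor, in every dimension $d\le3$ and for every degree.

For instance, let $d=p=1$, $s=2$ and $1/\eps=0$, with any macro mesh and any coefficient $K$. Choose the penalty $\delta/h$ equal to $\delta_0K$ divided by the local cell length, with $\delta_0>1$, and large enough on $\Sigma$ for (A1). Every frozen form is then a multiple of the one studied in \cite{GL}, and the formulas of \cite[Theorems 5.1 and 5.2]{GL} give the exact optimum in \eqref{eq:twolevel}. For \emph{cell} block-Jacobi with $\delta_0=\frac32$ and $\alpha=\frac9{10}$, the factor is $\frac15$.

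\subsection{The strip relaxation is necessary}

Let $\Omega=(0,1)$ be a single macro cell with $N=2^L$ cells, and let $K=1$, $1/\eps=0$, $p=1$ and $s=2$. We use the same penalty $\delta=\delta_0$ at all nodes, with the consistent boundary terms of \eqref{eq:a}. Let $E$ be the two-level method above with the \emph{cell} block-Jacobi smoother.

\begin{theorem}[Failure of LFA without strip relaxation]\label{thm:example}
For every $\delta_0>\frac43$, assumption (A1) holds for large $L$, and for every $\alpha>0$,
\[
 \liminf_{L\to\infty}\rho(E)\ge1-12\alpha\big(\delta_0-\tfrac43\big).
\]
\end{theorem}
\begin{proof}
Let $b_i$ be the increment of $v$ over cell $i$, and $j_\nu$ its jump at node $\nu=0,\dots,N$. Put $m_0=b_1$, $m_N=b_N$, and $m_\nu=(b_\nu+b_{\nu+1})/2$ otherwise. Then
\[
 h\,a(v,v)=\sum_ib_i^2+2\sum_\nu j_\nu m_\nu+\delta_0\sum_\nu j_\nu^2 .
\]
We have $\sum m_\nu^2=\ip{Yb}b$, where $Y$ is tridiagonal with off-diagonal entries $\frac14$ and diagonal $(\frac54,\frac12,\dots,\frac12,\frac54)$. The positive vector $z_i=3^{-i}+3^{i-N-1}$ satisfies $Yz\le(\frac43+2\cdot3^{-N})z$ entrywise. Hence $\|Y\|\le\frac43+2\cdot3^{-N}$, and Young's inequality gives (A1). On the infinite grid the same argument applies, with $\|Y\|\le1$.

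Now let $v$ have the end values $-3^{1-i}$ and $3^{-i}$ on cell $i$. Then $b_i=4\cdot3^{-i}$, $j_0=-1$, and $j_\nu=-2\cdot3^{-\nu}$ for $0<\nu<N$. Thus $m_\nu=-\frac43j_\nu$ for $\nu<N$, and
\[
 h\,a(v,v)\to2+\tfrac32\big(\delta_0-\tfrac83\big)=\tfrac32\big(\delta_0-\tfrac43\big).
\]

We represent functions by their end values, and write $A$ for the stiffness matrix and $D$ for its cell blocks. On a cell with end values $u_0,u_1$, the quadratic form of $hD$ is $\delta_0(u_0^2+u_1^2)$ in the interior. On the first cell it is $(\delta_0-1)u_0^2+u_0u_1+\delta_0u_1^2\ge\frac7{12}u_1^2$. Let $v_1$ be the $D$-orthogonal projection of $v$ onto $V_1$, and $t\coloneqq\ip{D(v-v_1)}{v-v_1}$. Functions in $V_1$ are continuous at node $1$, where $v$ jumps by $\frac23$ in modulus. Hence $ht\ge\frac7{12}\cdot\frac29=\frac7{54}$.

Put $g\coloneqq D(v-v_1)$ and $u\coloneqq A^{-1}g$. Then $u\perp V_1$ and $\ip{D^{-1}g}g=\ip gv=t$, and the Cauchy-Schwarz inequality gives $a(u,u)\ge t^2/a(v,v)$. Since $\rho(E)=\|(I-P_1)S_0(I-P_1)\|$, we conclude that
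\[
 \rho(E)\ge\frac{a(S_0u,u)}{a(u,u)}=1-\frac{\alpha t}{a(u,u)}\ge1-\alpha\frac{a(v,v)}t .
\]
The last quotient is at most $\frac{81}7(\delta_0-\frac43)+o(1)$.
\end{proof}

As $\delta_0\downarrow\frac43$, the formulas of \cite[Theorem 5.2]{GL} give an optimal $\alpha$ tending to $\frac{20}{23}$, and an LFA factor tending to $\frac7{23}$. With this $\alpha$, the lower bound for the unmodified method tends to $1$. With strip relaxation, the LFA factor is attained for every $\delta_0>\frac43$, by \eqref{eq:twolevel}.

\section{Conclusion}

We proved that the worst frozen coefficient LFA factor is the limiting convergence factor of the Galerkin V-cycle on a general domain, for any number of levels. The only modification is relaxation in strips along the skeleton of the coarsest mesh. This relaxation cannot be omitted in general, and no energy-reducing treatment of the strips leads to a smaller factor. For symmetric cycles the factor is the monotone limit of ordinary symbol computations, with error $O(k^{-2})$.

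Several cases remain open. Our constants depend on the degree, the coefficients and the macro mesh, and we did not compute the best exponent $\sigma$. The strip relaxation precedes the cycle and is not interleaved with its levels. The number of discontinuous levels is fixed, and we did not treat W-cycles of unbounded depth or the nonsymmetric systems covered by Brandt's two-level theorem. Finally, we used Galerkin coarse operators in an essential way. Without them, a V-cycle can diverge even under the standard smoothing and approximation hypotheses \cite{Wong}.

\end{document}
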